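\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}

\title[A short proof of Fourier non-uniqueness]{A short proof of Fourier non-uniqueness for totally real number fields}
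\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radchenko and Stoller proved that, for a totally real number field of degree $n \geq 2$, infinitely many linearly independent Fourier eigenfunctions on $\R^n$, each a finite combination of Gaussians, vanish on the component-wise square root of the inverse different. We prove this by a dimension count. To every totally positive unit we attach an eigenfunction made of six Gaussians. These eigenfunctions are linearly independent, while their restrictions to the set in question span a space of dimension at most $3^n$. The same argument gives the companion theorem for ellipsoids, and it allows any fractional ideal in place of the inverse different.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

A subset $A \subset \R^n$ is a \emph{Fourier uniqueness set} if the only Schwartz function $f$ with $f|_A = \widehat{f}|_A = 0$ is $f=0$, and a \emph{non-uniqueness set} otherwise. This note concerns the question of which discrete sets are of which kind.

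Radchenko and Viazovska \cite{RV} showed that an even Schwartz function on $\R$ is determined by its values and those of its Fourier transform at the square roots of the non-negative integers. For $n \geq 2$, Stoller \cite{S} showed that the union of the spheres $\sqrt{m}S^{n-1}$, $m \in \Z_{\geq 0}$, is a uniqueness set, and discrete uniqueness sets were then found by Ramos and Stoller \cite{RaS} and by Viazovska \cite{V}. General criteria in terms of density are due to Kulikov, Nazarov and Sodin \cite{KNS} on the line and to Adve \cite{A} in all dimensions.

These criteria give non-uniqueness for sets that are sufficiently sparse. Radchenko and Stoller \cite{RS} discovered non-uniqueness sets of a different, arithmetic nature. Their sets come from totally real fields, lie on the spheres $\sqrt{m}S^{n-1}$, and become denser as the discriminant grows. Moreover, the functions that vanish on them are finite combinations of Gaussians. Our purpose is to give a short proof of their theorem. Its only outside ingredients are the Fourier transform of a Gaussian and the existence of infinitely many units.

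\subsection{Statement of results}\label{subsec:results}
Throughout, $K$ is a totally real number field of degree $n \geq 2$, with ring of integers $\Oo_K$ and real embeddings $\sigma_1, \dots, \sigma_n$. We put $\sigma = (\sigma_1, \dots, \sigma_n)$ and $\Tr = \sigma_1 + \dots + \sigma_n$. The inverse different and its square root are
\[
\Oo_K^{\vee} = \{ \alpha \in K : \Tr(\alpha \Oo_K) \subset \Z \}, \qquad
\sqrt{\Oo_K^{\vee}} = \{ x \in \R^n : (x_1^2, \dots, x_n^2) \in \sigma(\Oo_K^{\vee}) \}.
\]
The Fourier transform is $\widehat{f}(\xi) = \int f(x) e^{-2\pi i \langle x, \xi \rangle}\,dx$, and $\H$ is the upper half plane. The following is \cite[Thm.~1]{RS}.

\begin{theorem}[Radchenko--Stoller]\label{thm:main}
Let $V \subset \Ss(\R^n)$ be the linear span of the Gaussians $e^{\pi i (z_1 x_1^2 + \dots + z_n x_n^2)}$, $z \in \H^n$, and let $\epsilon \in \{\pm 1\}$. The functions $f \in V$ that satisfy $\widehat{f} = \epsilon f$ and vanish on $\sqrt{\Oo_K^{\vee}}$ form an infinite dimensional space.
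\end{theorem}

After a change of constants, our proof gives a more general statement. Let $d_1, \dots, d_n$ be positive integers with sum $d$, and write points of $\R^d$ as $x = (x_1, \dots, x_n)$ with $x_j \in \R^{d_j}$. For a fractional ideal $\fb \subset K$ and signs $\delta \in \{\pm 1\}^n$, put
\[
X(\fb, \delta) = \{ x \in \R^d : (\delta_1 |x_1|^2, \dots, \delta_n |x_n|^2) \in \sigma(\fb) \}.
\]

\begin{theorem}\label{thm:general}
Let $\fb$, $\delta$ and $d_1, \dots, d_n$ be arbitrary, and let $\epsilon \in \{\pm 1\}$. The finite linear combinations $f$ of the Gaussians $e^{\pi i (z_1 |x_1|^2 + \dots + z_n |x_n|^2)}$, $z \in \H^n$, that satisfy $\widehat{f} = \epsilon f$ and vanish on $X(\fb, \delta)$ form an infinite dimensional space.
\end{theorem}

\begin{remark}
For $\fb = \Oo_K^{\vee}$ and $\delta = (1, \dots, 1)$ this is the version of Theorem~\ref{thm:main} with several radial variables given in \cite[\S 1.5]{RS}. Theorem~\ref{thm:general} also contains the result on ellipsoids, \cite[Thm.~2]{RS}. There one writes $\Oo_K^{\vee} = c\fa^2$, with $c \in K^{\times}$ and a fractional ideal $\fa$, and considers the points $x \in \R^n$ such that $x_j^2 = |\sigma_j(c)| \sigma_j(\alpha)$ for some $\alpha \in \fa^2$ and all $j$. These form the set $X(\Oo_K^{\vee}, \delta)$ with $d_j = 1$ and $\delta_j = \sgn \sigma_j(c)$. Ellipsoids with unequal $d_j$, which were left aside in \cite[\S 1.5]{RS}, are now covered as well. Finally, the choice $\fb = N^{-1}\Oo_K^{\vee}$ shows that $N^{-1/2}\sqrt{\Oo_K^{\vee}}$ is a non-uniqueness set for every integer $N \geq 1$.
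\end{remark}

\subsection{The relation to the original proof}\label{subsec:relation}
The proof in \cite{RS}, which is the only earlier one we know of, starts from a cycle of eight matrices in $\PSL_2(\Oo_K)$. The cycle was found by experiment and depends on units in $1 + 4\Oo_K$ and $1 + 3\Oo_K$. It gives sixteen Gaussians, which can be made to cancel in pairs on $\sqrt{\Oo_K^{\vee}}$ provided that the product of the automorphy factors around the cycle is~$1$. A priori this product is an eighth root of unity, and it is evaluated in \cite[\S 3]{RS} by a limit at the cusp and an analysis of signs in each embedding. For ellipsoids the corresponding point is settled in \cite[\S 2]{RS} with theta functions and Hecke's theorem on the ideal class of the different.

Two ideas below are taken from \cite{RS}: Gaussians whose parameters differ by an element of $2\Oo_K$ cancel on $\sqrt{\Oo_K^{\vee}}$, and units supply the coincidences between parameters. Also, our formulas \eqref{eq:chain} amount to one half of a six-term relation in $\PSL_2(\Oo_K)$; see Remark~\ref{rmk:matrix}. A relation of this kind, with modulus $5$ instead of $3$, is recorded in \cite[\S 4.2]{RS}, where it shows that a certain group is not a free product.

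The new point is that no cycle has to be closed. We use open chains of three steps, one for each totally positive unit, whose ends fall into finitely many classes modulo $2\Oo_K$. Linear algebra then disposes of the ends. In this way the values of the automorphy factors become irrelevant, and we need neither congruence conditions on the units nor a generic base point. Theorem~\ref{thm:main} is proved in \S\ref{sec:proof-main} and Theorem~\ref{thm:general} in \S\ref{sec:proof-general}. In \S\ref{sec:explicit}, which is not needed for either proof, we write down examples.

\subsection{Some notation}\label{subsec:notation}
All operations on $\C^n$, including inversion and imaginary parts, are taken component-wise, and a scalar stands for the corresponding constant vector. We identify $K$ with the subring $\sigma(K)$ of $\R^n$. Note that $\H^n$ is preserved by real translations and by $z \mapsto -1/z$.

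We write $U$ for the group of totally positive units, that is, of $u \in \Oo_K^{\times}$ with $\sigma_j(u) > 0$ for all $j$. By Dirichlet's unit theorem \cite[Ch.~I, \S 7]{N} we have $\Oo_K^{\times} \cong \{\pm 1\} \times \Z^{n-1}$. Since $n \geq 2$ and $U$ contains the squares of all units, $U$ is infinite.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}

Fix $\epsilon \in \{\pm 1\}$ and put $A = \sqrt{\Oo_K^{\vee}}$. We recall three standard facts in \S\ref{subsec:gaussians}, attach an eigenfunction to each $u \in U$ in \S\ref{subsec:chain}, and count dimensions in \S\ref{subsec:conclusion}.

\subsection{Gaussians}\label{subsec:gaussians}
For $z \in \H^n$ let $g(z)$ be the function $x \mapsto e^{\pi i \sum_j z_j x_j^2}$ on $\R^n$.
\begin{enumerate}[(a)]
\item \emph{If $\beta \in \Oo_K$, then $g(z + 2\beta) = g(z)$ on $A$.} Indeed, at a point $x$ with $(x_1^2, \dots, x_n^2) = \alpha \in \Oo_K^{\vee}$, the quotient of the two sides is $e^{2\pi i \Tr(\alpha\beta)} = 1$.

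\item \emph{The $g(z)$ form a basis of $V$.} Indeed, on $(0,\infty)^n$ they are joint eigenfunctions of the operators $x_j^{-1}\partial/\partial x_j$, with pairwise distinct tuples of eigenvalues $2\pi i z$.

\item \emph{There is a scalar $\kappa(z)$ such that
\[
h(z) := g(z) - \kappa(z)\, g(-1/z)
\]
has Fourier transform $\epsilon h(z)$.} Indeed, $\widehat{g(z)} = \prod_j (z_j/i)^{-1/2}\, g(-1/z)$, with principal branches, so the choice $\kappa(z) = -\epsilon \prod_j (z_j/i)^{-1/2}$ gives $h(z) = g(z) + \epsilon\, \widehat{g(z)}$. This is an eigenfunction with eigenvalue $\epsilon$ because $g(z)$ is even.
\end{enumerate}

\subsection{An eigenfunction for each unit}\label{subsec:chain}
For $u \in U$ define three points of $\H^n$ by
\begin{equation}\label{eq:chain}
w_1 := \frac{i + 2u}{3}, \qquad
w_2 := -\frac{1}{w_1} + \frac{2}{u} = \frac{2i + u}{u(i + 2u)}, \qquad
w_3 := -\frac{1}{w_2} + 2u = \frac{3iu}{2i + u}.
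\end{equation}
One more inversion leads back to a point of the same shape as $w_1$, namely
\begin{equation}\label{eq:end}
-\frac{1}{w_3} = \frac{i - 2u^{-1}}{3}.
\end{equation}
With $\kappa_r = \kappa(w_r)$, we set
\begin{equation}\label{eq:def-F}
F_u := h(w_1) + \kappa_1 h(w_2) + \kappa_1\kappa_2 h(w_3).
\end{equation}
By (c), $F_u \in V$ and $\widehat{F_u} = \epsilon F_u$.

\begin{lemma}\label{lem:restrictions}
The restrictions $F_u|_A$, $u \in U$, span a space of dimension at most $3^n$.
\end{lemma}

\begin{proof}
Expanding \eqref{eq:def-F} gives
\begin{equation}\label{eq:telescope}
F_u = g(w_1) + \kappa_1 \bigl[ g(w_2) - g(-1/w_1) \bigr] + \kappa_1\kappa_2 \bigl[ g(w_3) - g(-1/w_2) \bigr] - \kappa_1\kappa_2\kappa_3\, g(-1/w_3).
\end{equation}
Since $u^{-1}$ and $u$ lie in $\Oo_K$, both brackets vanish on $A$ by (a). The two remaining Gaussians have the form $g((i + 2\beta)/3)$ with $\beta \in \Oo_K$. By (a) again, the restriction of such a Gaussian to $A$ depends only on the class of $\beta$ in $\Oo_K/3\Oo_K$, and there are $3^n$ classes.
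\end{proof}

\begin{lemma}\label{lem:independence}
The functions $F_u$, $u \in U$, are linearly independent.
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, \eqref{eq:end} and the rule $\imag(-1/w) = \imag(w)/|w|^2$ in each coordinate,
\[
\imag(-1/w_1) = \imag(w_2) = \frac{3}{1 + 4u^2}, \qquad
\imag(-1/w_2) = \imag(w_3) = \frac{3}{1 + 4u^{-2}}.
\]
Neither equals $1/3$, because the units $u^{\pm 2}$ differ from $2$. The point $-1/w_3$ has negative real part. Hence $w_1$ is the only parameter in \eqref{eq:telescope} with imaginary part $1/3$ and positive real part. It follows that, for $u, u' \in U$, the coefficient of the basis vector $g((i + 2u')/3)$ in $F_u$ is $1$ if $u' = u$ and $0$ otherwise.
\end{proof}

\subsection{Conclusion}\label{subsec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W \subset V$ be the span of the $F_u$, $u \in U$. Every $f \in W$ satisfies $\widehat{f} = \epsilon f$. Since $U$ is infinite, $W$ is infinite dimensional by Lemma~\ref{lem:independence}. By Lemma~\ref{lem:restrictions}, the kernel of $f \mapsto f|_A$ has codimension at most $3^n$ in $W$, so it is infinite dimensional too.
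\end{proof}

\begin{remark}\label{rmk:matrix}
To see where \eqref{eq:chain} comes from, let $S = \begin{psmallmatrix} 0 & -1 \\ 1 & 0 \end{psmallmatrix}$ and $T^{\beta} = \begin{psmallmatrix} 1 & \beta \\ 0 & 1 \end{psmallmatrix}$. The steps leading from $w_1$ to $-1/w_3$ compose to
\[
S\,T^{2u} S\,T^{2/u} S = \begin{pmatrix} -2u^{-1} & 1 \\ 3 & -2u \end{pmatrix}.
\]
The lower left entry $(2u)(2/u) - 1$ does not depend on $u$. So these infinitely many matrices lie in finitely many double cosets of the group $\{T^{2\beta} : \beta \in \Oo_K\}$. Two of them in the same double coset give a six-term relation of the kind mentioned in \S\ref{subsec:relation}.
\end{remark}

\section{Proof of Theorem \ref{thm:general}}\label{sec:proof-general}

We repeat the argument of \S\ref{sec:proof-main} with other integers in place of $2$ and $3$. Choose an even integer $m \geq 2$ with $\frac{m}{2}\fb \subset \Oo_K$, and put $q = m^2 - 1$ and $X = X(\fb, \delta)$. In this section
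\[
g(z)(x) = e^{\pi i \sum_j z_j |x_j|^2} \quad (x \in \R^d), \qquad \kappa(z) = -\epsilon \prod_{j=1}^{n} (z_j/i)^{-d_j/2}.
\]
Fact (c) holds for the same reason as before. The $g(z)$ are linearly independent, as one sees from (b) by restricting each $x_j$ to a line through the origin. Fact (a) becomes
\begin{equation}\label{eq:period-general}
g(z + m\delta\beta) = g(z) \quad \text{on } X, \qquad \beta \in \Oo_K.
\end{equation}
Indeed, if $|x_j|^2 = \delta_j \sigma_j(\alpha)$ for all $j$, with $\alpha \in \fb$, then the quotient of the two sides at $x$ is $e^{\pi i m \Tr(\alpha\beta)} = 1$.

For $u \in U$ put $v = \delta u$. Then $v$ and $v^{-1} = \delta u^{-1}$ both lie in $\delta\Oo_K$. Define points of $\H^n$ by
\[
w_1 := \frac{i + mv}{q}, \qquad
w_2 := -\frac{1}{w_1} + \frac{m}{v} = \frac{mi + v}{v(i + mv)}, \qquad
w_3 := -\frac{1}{w_2} + mv = \frac{qiv}{mi + v},
\]
so that $-1/w_3 = (i - mv^{-1})/q$. Let $F_u$ be given by \eqref{eq:def-F}; it satisfies $\widehat{F_u} = \epsilon F_u$.

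By \eqref{eq:period-general}, both brackets in \eqref{eq:telescope} vanish on $X$. The two remaining Gaussians have the form $g((i + m\delta\beta)/q)$ with $\beta \in \Oo_K$, and the restriction of such a Gaussian to $X$ depends only on $\beta$ modulo $q\Oo_K$. So the restrictions $F_u|_X$ span a space of dimension at most $q^n$.

The four parameters inside the brackets have imaginary parts $q/(1 + m^2u^{\pm 2})$. As $q^2 - 1 = m^2(m^2 - 2)$, this could equal $1/q$ only if $u^{\pm 2} = m^2 - 2$, and the integer $m^2 - 2 \geq 2$ is not a unit. Moreover $-1/w_3 \neq (i + m\delta u')/q$ for all $u' \in U$, since $-u^{-1} \notin U$. Therefore the coefficient of $g((i + m\delta u')/q)$ in $F_u$ is $1$ if $u' = u$ and $0$ otherwise, and the $F_u$ are linearly independent. Their span is thus infinite dimensional, and the functions in it that vanish on $X$ form a subspace of codimension at most $q^n$. This proves Theorem~\ref{thm:general}. \qed

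\section{Explicit eigenfunctions}\label{sec:explicit}

We return to the setting of \S\ref{sec:proof-main}. To name particular functions that vanish on $A$, it suffices to compute the last coefficient in \eqref{eq:telescope}.

\begin{proposition}\label{prop:explicit}
For every $u \in U$ we have
\begin{equation}\label{eq:restriction}
F_u = g\Bigl(\frac{i + 2u}{3}\Bigr) + \epsilon\, i^n\, g\Bigl(\frac{i - 2u^{-1}}{3}\Bigr) \quad \text{on } A.
\end{equation}
Consequently the functions $F_u - F_1$, where $1 \neq u \in U$ and $u \equiv 1 \pmod{3\Oo_K}$, are linearly independent eigenfunctions that vanish on $A$. Each is a combination of at most twelve Gaussians.
\end{proposition}

\begin{proof}
If two elements of $\H$ have their product in $\H$, then their arguments, taken in $(0,\pi)$, add up to the argument of the product. By \eqref{eq:chain} we have $w_1w_2 = (2i + u)/(3u) \in \H^n$ and $w_1w_2w_3 = i$. So in each coordinate the arguments of $w_1, w_2, w_3$ have sum $\pi/2$, and their absolute values have product $1$. Each coordinate of $\prod_{r=1}^{3} (w_r/i)^{-1/2}$ therefore equals $\exp\bigl(-\frac{i}{2}(\frac{\pi}{2} - \frac{3\pi}{2})\bigr) = i$. Thus $\kappa_1\kappa_2\kappa_3 = -\epsilon\, i^n$, and \eqref{eq:restriction} follows from \eqref{eq:telescope}. By (a), the restriction to $A$ of the right side of \eqref{eq:restriction} depends only on $u$ modulo $3\Oo_K$. Together with Lemma~\ref{lem:independence}, this gives the second assertion.
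\end{proof}

Sometimes six Gaussians are enough. Take $K = \Q(\sqrt{5})$ and $u = (3 + \sqrt{5})/2$. Then $u + u^{-1} = 3$, so the two parameters in \eqref{eq:restriction} differ by $2$, and $F_u = (1 - \epsilon)\, g(w_1)$ on $A$. For $\epsilon = 1$, the function $F_u$ itself is therefore nonzero, equal to its Fourier transform, and zero on $\sqrt{\Oo_K^{\vee}}$.

\end{document}
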